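\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assnot}[theorem]{Assumption-Notation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\chrr}{char}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\shExt}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\shTor}{\mathcal{T}\!\mathit{or}}
\newcommand{\sh}{\mathcal}
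\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Noetherian geometric idealizers and general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the idealizer at a closed subscheme $Z\subset X$ in a twisted homogeneous coordinate ring $B(X,\LL,\sigma)$. We prove that $R$ is left noetherian if and only if $\{\sigma^nZ\}_{n\geq 0}$ is critically transverse. When $R$ is right noetherian, we determine exactly which right $\chi$ conditions it satisfies, and show that its right cohomological dimension is either $\dim X$ or infinite. No smoothness is assumed.

Sierra conjectured that in characteristic $0$ a subvariety $Z$ has critically transverse orbit as soon as it is homologically transverse to all invariant subschemes. This is true for points and divisors; we show that it fails for every other value of $(\dim X,\dim Z)$. We also disprove the automorphism case of the dynamical Mordell--Lang conjecture for coherent sheaves of Bell, Satriano and Sierra, on a smooth projective threefold.
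\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Idealizers in twisted homogeneous coordinate rings are a basic source of noetherian graded domains that behave differently on the two sides. They were studied at points of projective space by Rogalski \cite{Ro}, and in general by Sierra \cite{Si}, who found geometric conditions that guarantee their good behavior. In this paper we find conditions that are both necessary and sufficient, and we settle Sierra's conjecture on their geometric meaning.

We work over an algebraically closed field $\kk$. Given an automorphism $\sigma$ of a projective variety $X$ and an invertible sheaf $\LL$, write $\sh F^\sigma=\sigma^*\sh F$ and $\LL_n=\LL\otimes\LL^\sigma\otimes\cdots\otimes\LL^{\sigma^{n-1}}$. The twisted homogeneous coordinate ring of \cite{AV} is $B(X,\LL,\sigma)=\bigoplus_{n\ge0}H^0(X,\LL_n)$, with product $fg=f\otimes g^{\sigma^n}$ for $f$ of degree $n$.

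\begin{construction}\label{const}
Suppose that $\LL$ is $\sigma$-ample, and let $B=B(X,\LL,\sigma)$. Let $Z$ be a nonempty proper closed subscheme of $X$, with ideal sheaf $\sh I$, and let $I$ be the right ideal $\bigoplus_n H^0(X,\sh I\LL_n)$. The \emph{geometric idealizer} at $Z$ is
\[R=R(X,\LL,\sigma,Z)=\{f\in B\mid fI\subseteq I\}.\]
As in \cite{Si}, we assume that $(\sh I:\sh I^{\sigma^n})=\sh I$ for $n\gg0$, so that $R/I$ is finite-dimensional. This holds, for instance, if $Z$ is integral and of infinite order under $\sigma$.
\end{construction}

We recall the properties at issue. The ring $R$ is \emph{strongly right noetherian} if $R\otimes_\kk C$ is right noetherian whenever $C$ is a commutative noetherian $\kk$-algebra. It satisfies \emph{right $\chi_j$} if $\underline{\Ext}^i_R(\kk,M)$ is finite-dimensional for every $i\le j$ and every finitely generated graded right module $M$. Its \emph{right cohomological dimension} is that of the functor $\Hom(\pi R,-)$ on the category $\operatorname{Qgr-}R$ of graded right modules modulo torsion, where $\pi$ is the quotient functor \cite{AZ}. Each notion has a left-handed version.

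\begin{defn}[\cite{Si}]
Closed subschemes $Y,Z\subseteq X$ are \emph{homologically transverse} if $\shTor^X_j(\OO_Z,\OO_Y)=0$ for $j\geq1$. For infinite $A\subseteq\ZZ$, the set $\{\sigma^nZ\}_{n\in A}$ is \emph{critically transverse} if each closed subscheme $Y$ is homologically transverse to $\sigma^nZ$ for all but finitely many $n\in A$. We say $\sigma$ and $Z$ are in \emph{general position} if $Z$ is homologically transverse to every $\sigma$-invariant closed subscheme.
\end{defn}

Here is the main result of \cite{Si}, to which we refer throughout by the numbering of the arXiv version. Put $d=\codim Z$.

\begin{theorem}[{Sierra, \cite[Theorem 10.2]{Si}}]\label{thm-Sierra}
Let $R$ be as in Construction~\ref{const}.

$(1)$ $R$ is right noetherian if and only if $\{n\ge0\mid\sigma^n(x)\in Z\}$ is finite for all $x\in X$, and then it is strongly right noetherian. It fails left $\chi_1$.

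$(2)$ If $\{\sigma^nZ\}_{n\ge0}$ is critically transverse, then $R$ is left noetherian.

$(3)$ If $\{\sigma^nZ\}_{n\le0}$ is critically transverse, and either $Z$ is finite or $X$ and $Z$ are smooth, then $R$ satisfies right $\chi_{d-1}$. If $R$ is noetherian, it fails right $\chi_d$.

$(4)$ If $R$ is noetherian, its left and right cohomological dimensions are finite.

$(5)$ $R$ is strongly left noetherian if and only if $Z$ has pure codimension $1$ and $\{\sigma^nZ\}_{n\ge0}$ is critically transverse. If $Z$ is not of pure codimension $1$, then $R\otimes_\kk R$ is not left noetherian. \qed
\end{theorem}

The converse of (2) is left open in \cite{Si}, apart from special cases. It is proved there for the associated bimodule algebra, and Reynolds \cite{Re} treats the analogous problem for skew group rings. In (4), the right cohomological dimension is bounded by $2\dim X-1$, and the remark that ends \cite[\S9]{Si} conjectures the value $\dim X$. We resolve both points and replace (3) by an exact criterion. The answers are expressed by the following invariants.

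\begin{defn}\label{def-rho}
Let $W\subseteq X$ be closed. The \emph{return dimension} $\rho_+(W)$ is the least dimension of a subvariety of $X$ that meets $\sigma^nW$ for infinitely many $n\ge0$. We define $\rho_-(W)$ in the same way using $n\le0$, and set $\rho_\pm(\emptyset)=\infty$. For $i\geq 1$ let
\[Z_i=\{x\in Z\mid \pd_{\OO_{X,x}}\OO_{Z,x}\ge i\}.\]
\end{defn}

\begin{theorem}\label{thm-main}
Let $R$ be as in Construction~\ref{const}, in any characteristic.

$(1)$ $R$ is right noetherian if and only if $\rho_-(Z)\ge1$. In that case $R\otimes_\kk A$ is right noetherian for every right noetherian $\kk$-algebra $A$.

$(2)$ $R$ is left noetherian $\iff$ $\{\sigma^nZ\}_{n\ge0}$ is critically transverse $\iff$ $\rho_+(Z_i)\ge i$ for all $i\ge1$.

$(3)$ If $R$ is right noetherian, it satisfies right $\chi_j$ if and only if $j<\rho_-(Z)$. In particular it fails right $\chi_d$, and it satisfies right $\chi_{d-1}$ whenever $\{\sigma^nZ\}_{n\le0}$ is critically transverse.

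$(4)$ If $R$ is right noetherian, its right cohomological dimension is $\dim X$ when $\OO_Z$ has a finite locally free resolution, and is infinite otherwise. If $R$ is noetherian, both cohomological dimensions equal $\dim X$.

$(5)$ $R\otimes_\kk R$ is left noetherian $\iff$ $R$ is strongly left noetherian $\iff$ $Z$ is a Cartier divisor and $\rho_+(Z)\ge1$.
\end{theorem}

One would like to test these conditions on invariant subschemes alone. Sierra \cite[Conjecture 5.15]{Si} conjectured that in characteristic $0$, for a subvariety $Z$, general position is equivalent to critical transversality. She proved this when $\sigma$ belongs to an algebraic group acting on $X$. For points it follows from the theorem of Bell, Ghioca and Tucker \cite{BGT}, and smooth surfaces were studied in \cite{BSS}. We determine the exact range of dimensions in which the conjecture holds. Following \cite{RRZ}, call $\sigma$ \emph{wild} if $\emptyset$ and $X$ are its only invariant closed subsets.

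\begin{theorem}\label{thm-conj}
Let $\chrr\kk=0$ and let $1\le d\le m$.

$(1)$ Suppose that $d=1$ or $d=m$. If $X$ is a projective variety of dimension $m$, and $Z$ is a subvariety of codimension $d$ such that $\sigma$ and $Z$ are in general position, then $\{\sigma^nZ\}_{n\in\ZZ}$ is critically transverse.

$(2)$ Suppose that $1<d<m$. There are an abelian variety $X$ of dimension $m$, an automorphism $\sigma$, and a smooth subvariety $Z$ of codimension $d$, such that $\sigma$ and $Z$ are in general position, but neither $\{\sigma^nZ\}_{n\ge0}$ nor $\{\sigma^nZ\}_{n\le0}$ is critically transverse. Every ample $\LL$ is $\sigma$-ample, and $R(X,\LL,\sigma,Z)$ is right noetherian, is not left noetherian, and fails right $\chi_{d-1}$. If $m\ge4$, then $\sigma$ may be taken to be wild.
\end{theorem}

Part (1) is a fairly direct consequence of \cite{BGT}; the content lies in (2). In those examples there is a subvariety to which no translate of $Z$ is homologically transverse, so one might still hope that the set of bad translates is always eventually periodic. Bell, Satriano and Sierra \cite[Conjecture 1.2]{BSS} conjectured, more generally, that in characteristic $0$ the set of $n\geq 0$ with $\shTor^X_i((\sigma^n)^*\sh M,\sh N)\neq0$ is eventually periodic, for any $i\geq 1$, any coherent $\sh M,\sh N$ and any endomorphism $\sigma$. They proved this for automorphisms of smooth surfaces. Bell \cite{Be}, building on an example of Lee and Nam \cite[Example 1.12]{YZ}, recently gave a counterexample with a non-invertible $\sigma$, and asked whether the conjecture holds for automorphisms. It does not.

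\begin{theorem}\label{thm-BSS}
There are a smooth complex projective threefold $X$, an automorphism $\sigma$ of $X$, and smooth curves $C,C'\subset X$ such that the following are equivalent for $n\ge1$:

$(1)$ $\shTor_1^X((\sigma^n)^*\OO_{C'},\OO_C)\ne0$;

$(2)$ $\sigma^nC\cap C'\neq\emptyset$;

$(3)$ the exponent of $3$ in $n$ is odd.

\noindent The set of such $n$ is not eventually periodic.
\end{theorem}

This also gives a negative answer, for automorphisms of projective varieties, to Xie's question \cite[Question 9.13(i)]{Xi} on the periodicity of the set in (2). Yang and Zhong \cite[Theorem 1.13]{YZ} have shown that the answer is positive when $\sigma$ lies in an algebraic group.

\section{Definitions}

In this section we fix notation and collect some commutative algebra. Varieties are integral and projective, and subvarieties are integral and closed. Throughout, $X$ is a variety of dimension $m$ with a fixed very ample sheaf $\OO(1)$, the map $\sigma$ is an automorphism of $X$, and $Z$ is a nonempty proper closed subscheme of codimension $d=m-\dim Z$. We write $\hd\sh G=\sup_x\pd\sh G_x$. Whenever rings are involved we use the following setting.

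\begin{assnot}\label{assnot}
Let $\LL,B,\sh I,I$ and $R$ be as in Construction~\ref{const}.
\end{assnot}

The condition on $(\sh I:\sh I^{\sigma^n})$ in Construction~\ref{const} holds whenever $\rho_-(Z)\ge1$, by \cite[Lemma 4.2]{Si}.

The ring $B$ is a noetherian domain. Finitely generated graded $B$-modules on either side, taken modulo finite-dimensional ones, form a category equivalent to that of coherent sheaves on $X$; see \cite{AV} and \cite[Example 2.10]{Si}. Write $\widetilde M$ for the sheaf attached to $M$. For $n\gg0$ we have $M_n\cong H^0(\widetilde M\otimes\LL_n)$ if $M$ is a right module, and $M_n\cong H^0(\LL_n\otimes\widetilde M^{\sigma^n})$ if $M$ is a left module. On right modules, the shift $[n]$ corresponds for $n\geq0$ to $\sh F\mapsto(\sh F\otimes\LL_n)^{\sigma^{-n}}$.

We use two elementary facts about a coherent sheaf $\sh G$ on $X$.
\begin{itemize}
\item[(F1)] $\sh G$ has a finite filtration whose factors are twists of sheaves $\OO_Y$, for subvarieties $Y\subseteq\Supp\sh G$ \cite[I.7.4]{Ha}.
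\item[(F2)] If multiplication by the equation of a hyperplane $H$ is a surjection $\sh G(-1)\to\sh G$, then $\sh G$ has finite support. Indeed, $\Supp\sh G$ misses $H$ by Nakayama's lemma.
\end{itemize}

\begin{lemma}\label{lem-loci}
$(1)$ Let $\sh G$ be a coherent sheaf on a variety and let $i\ge1$. The locus where $\pd\sh G_x\ge i$ is closed. If $\hd\sh G<\infty$, this locus has codimension at least $i$.

$(2)$ Let $Y$ be a subvariety of $X$ and let $s\ge0$. The closed points $x\in Y$ with $\depth\OO_{Y,x}\le s$ lie in a closed set $D_s(Y)\subseteq Y$ of dimension at most $s$.
\end{lemma}
\begin{proof}
(1) The locus is the set where an $(i-1)$st syzygy of $\sh G$ is not free. If $\hd\sh G<\infty$, then at a generic point $\eta$ of the locus the Auslander--Buchsbaum formula gives $i\le\pd\sh G_\eta\le\dim\OO_\eta$.

(2) Embed $X$ in some $\PP^N$ with $N>s$. At the points in question, $\OO_Y$ has projective dimension at least $N-s$ over $\OO_{\PP^N}$. Apply (1) on $\PP^N$.
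\end{proof}

\begin{lemma}\label{lem-AB}
Suppose that $\hd\OO_Z<\infty$ and that $Z$ is homologically transverse to $Y$. Then $\dim\OO_{Y,x}\ge i$ at every point $x$ of $Z_i\cap Y$, closed or not.
\end{lemma}
\begin{proof}
Tensoring the minimal free resolution of $\OO_{Z,x}$ with $\OO_{Y,x}$ gives a minimal free resolution over $\OO_{Y,x}$. Its length is finite and at least $i$. By Auslander--Buchsbaum, $\depth\OO_{Y,x}\ge i$.
\end{proof}

\section{Critical transversality}\label{sec-CT}

In this section we show that critical transversality is a set-theoretic condition. No $\sigma$-ample sheaf is needed. We treat $n\geq0$; the case $n\le0$ follows on replacing $\sigma$ by $\sigma^{-1}$.

We need two results from \cite{Si}. First, if $\sigma$ and $Z$ are in general position, then $\hd\OO_Z\le m$. This is Hochster's lemma \cite[Lemma 5.4]{Si}, since the singular strata of $X$ are invariant. It applies in particular when $\{\sigma^nZ\}_{n\ge0}$ is critically transverse. Second, $\{\sigma^nZ\}_{n\ge0}$ is critically transverse provided that, for every subvariety $Y$, we have $\shTor_1^X(\OO_{\sigma^nZ},\OO_Y)=0$ for $n\gg0$ \cite[Lemma 5.7]{Si}.

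\begin{lemma}\label{lem-rho}
We have $\rho_\pm(Z)\le d$ and $Z_1=\dots=Z_d=Z$.
\end{lemma}
\begin{proof}
The intersection of $X$ with $m-d$ general hyperplanes has dimension $d$ and meets every $\sigma^nZ$. This gives the first claim. If $\eta$ is a generic point of $Z$, then $\OO_{Z,\eta}$ is nonzero of finite length. The intersection theorem \cite[\S9.4]{BH} gives $\pd\OO_{Z,\eta}\ge\dim\OO_{X,\eta}\geq d$. As $Z_d$ is closed, it is all of $Z$.
\end{proof}

The next lemma is the key reduction: if critical transversality fails, then it fails through $\shTor$ sheaves of finite length.

\begin{lemma}\label{lem-finite}
Suppose that $\{\sigma^nZ\}_{n\ge0}$ is not critically transverse. Then there is a subvariety $Y$ for which the sheaves $\sh T_{j,n}=\shTor_j^X(\OO_{\sigma^nZ},\OO_Y)$ satisfy:

$(1)$ for some $j\ge1$, we have $\sh T_{j,n}\neq0$ for infinitely many $n\geq0$;

$(2)$ for each $j\ge1$, the sheaf $\sh T_{j,n}$ has finite support for $n\gg0$.
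\end{lemma}
\begin{proof}
Some subvariety satisfies (1). Let $Y$ be one of least dimension, and let $H$ be a hyperplane not containing $Y$. Fix $j\ge1$. By (F1) and minimality, $\shTor^X_j(\OO_{\sigma^nZ},\OO_{Y\cap H})=0$ for $n\gg0$. The exact sequence
\[0\to\OO_Y(-1)\to\OO_Y\to\OO_{Y\cap H}\to0\]
then shows that $\sh T_{j,n}(-1)\to\sh T_{j,n}$ is surjective. Now use (F2).
\end{proof}

\begin{theorem}\label{thm-CT}
The set $\{\sigma^nZ\}_{n\ge0}$ is critically transverse if and only if $\rho_+(Z_i)\ge i$ for all $i\ge1$.
\end{theorem}
\begin{proof}
Assume critical transversality, so that $\hd\OO_Z<\infty$. Let $Y$ be a subvariety with $\dim Y<i$. For $n\gg0$ it is homologically transverse to $\sigma^nZ$, and hence misses $\sigma^nZ_i$ by Lemma~\ref{lem-AB}. Thus $\rho_+(Z_i)\geq i$.

Conversely, assume the inequalities. Then $Z_{m+1}=\emptyset$, so $\hd\OO_Z\le m$. Suppose that critical transversality fails, and take $Y$ as in Lemma~\ref{lem-finite}. Only $\sh T_{1,n},\dots,\sh T_{m,n}$ can be nonzero. So for infinitely many $n\geq0$ there is a closed point $x\in Y$ at which all of these have finite length and not all vanish.

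Let $F_\bullet$ be the minimal free resolution of $\OO_{\sigma^nZ,x}$, let $p$ be its length, and let $s=\depth\OO_{Y,x}$. The acyclicity lemma of Peskine and Szpiro \cite[Lemma 20.11]{Ei} says that a finite complex whose $i$th term has depth at least $i$, and whose higher homology has finite length, has no higher homology. Applied to $F_\bullet\otimes\OO_{Y,x}$, it forces $p>s$. Hence $x\in\sigma^nZ_{s+1}\cap D_s(Y)$. Some value of $s$ occurs for infinitely many $n$. Then $\rho_+(Z_{s+1})\le s$ by Lemma~\ref{lem-loci}(2), a contradiction.
\end{proof}

\begin{corollary}\label{cor-CT}
If $\{\sigma^nZ\}_{n\ge0}$ is critically transverse, then $\rho_+(Z)=d$. The converse holds if $Z_{d+1}=\emptyset$, for example if $X$ is smooth and $Z$ is Cohen--Macaulay of pure codimension $d$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm-CT} with Lemma~\ref{lem-rho}.
\end{proof}

\section{Noetherian idealizer rings}

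Assume Assumption-Notation~\ref{assnot}. The sheaves $\shTor_j^X(\OO_{\sigma^nZ},\OO_Y)$ vary with $n$, so $\sigma$-ampleness does not show that they acquire sections after twisting by $\LL_n$. This is the obstacle to proving the converse of Theorem~\ref{thm-Sierra}(2). It disappears when these sheaves have finite support.

\begin{lemma}\label{lem-Tor}
Let $Y$ be a subvariety satisfying Lemma~\ref{lem-finite}$(2)$, with ideal sheaf $\sh J$. Let $J$ be the left ideal $\bigoplus_nH^0(\LL_n\otimes\sh J^{\sigma^n})$ of $B$. Then for each $j\geq1$,
\[\dim_\kk\Tor_j^B(B/I,B/J)_n=\operatorname{length}\sh T_{j,n}\qquad\text{for }n\gg0.\]
\end{lemma}
\begin{proof}
Resolve $B/J$ by finitely generated graded free left modules $P_q$. Then $\sh P_\bullet=\widetilde{P_\bullet}$ is a locally free resolution of $\OO_Y$, and a summand $B[-a]$ of $P_q$ contributes a summand $\LL_{n-a}$ to $\LL_n\otimes\sh P_q^{\sigma^n}$. Put $N=j+m+1$, and let $\sh Q_\bullet$ be the complex
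\[\sh Q_q=\OO_Z\otimes\LL_n\otimes\sh P_q^{\sigma^n},\qquad 0\le q\le N.\]
Only finitely many shifts $a$ occur in this range. By $\sigma$-ampleness, for $n\gg0$ the sheaves $\sh Q_q$ have no higher cohomology, and $H^0(\sh Q_\bullet)$ agrees with $(B/I\otimes_BP_\bullet)_n$ in this range. Therefore
\[\Tor^B_j(B/I,B/J)_n\cong\mathbb H^{-j}(X,\sh Q_\bullet).\]

Let $\sh H_q$ be the homology sheaves of $\sh Q_\bullet$. For $0<q<N$ we have $\sh H_q\cong\sh T_{q,n}^{\sigma^n}\otimes\LL_n$, which has finite support for $n\gg0$. Consider the spectral sequence
\[E_2^{p,-q}=H^p(X,\sh H_q)\Rightarrow\mathbb H^{p-q}(X,\sh Q_\bullet).\]
A nonzero term with $p>0$ either has $q=0$, or has $q=N$ and total degree at most $m-N<-j$. Hence $E_2^{0,-j}$ is the only term of total degree $-j$, and no nonzero differential enters or leaves it. Thus $\mathbb H^{-j}\cong H^0(X,\sh H_j)$, whose dimension is the length of $\sh T_{j,n}$.
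\end{proof}

\begin{theorem}\label{thm-left}
The ring $R$ is left noetherian if and only if $\{\sigma^nZ\}_{n\ge0}$ is critically transverse.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm-Sierra}(2). For the other, let $R$ be left noetherian. We begin as in \cite[Proposition 2.2]{Ro}. If $J$ is any graded left ideal of $B$, then $I\cap J$ is a left ideal of $R$. So $\Tor_1^B(B/I,B/J)=(I\cap J)/IJ$ is finitely generated over $R/I$, and is therefore finite-dimensional. Filtering by cyclic modules and then passing to syzygies, we see that $\Tor_j^B(B/I,M)$ is finite-dimensional for all $j\ge1$ and all finitely generated graded left modules $M$.

If critical transversality fails, take $Y$ from Lemma~\ref{lem-finite}. By Lemma~\ref{lem-Tor}, for each $j\geq1$ we have $\sh T_{j,n}=0$ for $n\gg0$. This contradicts Lemma~\ref{lem-finite}(1).
\end{proof}

We turn to tensor products. The first half of the next proof adapts the arguments of \cite{AV} and \cite[Proposition 4.13]{ASZ}, and the second follows the pattern of \cite[Lemma 1.2]{St}.

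\begin{proposition}\label{prop-univ}
Suppose that $\rho_-(Z)\ge1$, and let $S=\kk+I$. For every right noetherian $\kk$-algebra $A$, the rings $S\otimes A$ and $R\otimes A$ are right noetherian.
\end{proposition}
\begin{proof}
Put $A$ in degree $0$. It suffices to consider graded right ideals. We first show that $B\otimes A$ is right noetherian. The sheaf of rings $\OO_X\otimes A$ is right noetherian on affine open sets, by the Hilbert basis theorem. Every coherent right module $\sh N$ over it is a quotient of $\sh F\otimes A$ for some coherent $\OO_X$-module $\sh F$. Descending induction on $i$ then gives $H^i(\sh N\otimes\LL_n)=0$ for $i\ge1$ and $n\gg0$.

Let $K$ be a graded right ideal of $B\otimes A$. Each $f\in K_a$ defines a map $\LL_a^{-1}\otimes A\to\OO_X\otimes A$. The sum $\sh K$ of the images of these maps is already the sum of the images of finitely many, say $f_1,\dots,f_r$. Applying the vanishing above to the kernel of the resulting surjection onto $\sh K$, we get
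\[K_n\subseteq H^0(\sh K\otimes\LL_n)=\Bigl(\sum f_i(B\otimes A)\Bigr)_n\qquad\text{for }n\gg0.\]
Each $K_n$ is a finitely generated $A$-module, so $K$ is finitely generated.

Next we claim that if $M$ is a finitely generated graded right $B\otimes A$-module, then no nonzero element of $M$ of large degree is killed by $I$. If $u\in M_n$ and $uI=0$, then $uB$ is a quotient of $(B/I)[-n]$, so $\Supp\widetilde{uB}\subseteq\sigma^{-n}Z$. For $t\geq 0$, let $N_t\subseteq M$ be the submodule generated by all such $u$ of degree at least $t$. Finitely many of them, $u_1,\dots,u_r$, suffice. As a $B$-module, $N_t$ is a sum of quotients of the $u_iB$. So the closed set $W_t=\bigcup_i\Supp\widetilde{u_iB}$ contains $\Supp\widetilde{uB}$ for every homogeneous $u\in N_t$. It follows that
\[W_{t+1}\subseteq W_t\subseteq\bigcup_{n\ge t}\sigma^{-n}Z.\]
Since $\rho_-(Z)\ge1$, the $W_t$ have empty intersection, so some $W_t$ is empty. For that $t$ the $u_iB$ are finite-dimensional, and $N_t$ vanishes in large degree. This proves the claim.

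By Theorem~\ref{thm-Sierra}(1), $R$ is right noetherian. As $fB\subseteq R$ for $0\neq f\in I$, the ring $B$ is a finite right module over $R$, and hence over $S$. Now let $K$ be a graded right ideal of $S\otimes A$. Then $KI\subseteq K$ is a right ideal of $B\otimes A$, so it is finitely generated over $S\otimes A$. By the claim applied to $(B\otimes A)/KI$, the module $K/KI$ vanishes in large degree. Thus $K$ is finitely generated. Finally, $R\otimes A$ is a finite module over $S\otimes A$.
\end{proof}

\begin{corollary}\label{cor-tensor}
The following are equivalent:

$(1)$ $R\otimes A$ is left noetherian for every left noetherian $\kk$-algebra $A$;

$(2)$ $R\otimes R$ is left noetherian;

$(3)$ $R$ is strongly left noetherian;

$(4)$ $Z$ is a Cartier divisor and $\rho_+(Z)\ge1$.
\end{corollary}
\begin{proof}
Clearly (1) implies (2) and (3). Either of these makes $R$ left noetherian, so $\{\sigma^nZ\}_{n\ge0}$ is critically transverse and $\rho_+(Z)\geq1$. Either also forces $Z$ to have pure codimension $1$, by Theorem~\ref{thm-Sierra}(5). A subscheme of pure codimension $1$ that is homologically transverse to the singular strata is Cartier \cite[Lemma 7.7]{Si}. This gives (4).

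Assume (4). As in the proof of \cite[Corollary 7.15]{Si}, the sheaf $\LL'=\sh I\otimes\LL\otimes(\sh I^\sigma)^{-1}$ is $\sigma$-ample and $\sh I\LL_n=\LL'_n\sh I^{\sigma^n}$. So $\LL''=(\LL')^{\sigma^{-1}}$ is $\sigma^{-1}$-ample, by the left-right symmetry of $\sigma$-ampleness \cite{Ke}. The maps $f\mapsto f^{\sigma^{-n}}$ on $I_n$ identify $S^{\rm op}$ with the ring $S$ formed from the data $(X,\LL'',\sigma^{-1},Z)$. By Proposition~\ref{prop-univ} for these data, $S\otimes A$ is left noetherian. Hence so is $R\otimes A$.
\end{proof}

\section{The $\chi$ conditions}

Assume Assumption-Notation~\ref{assnot}, and suppose that $R$ is right noetherian. Rogalski \cite[Proposition 4.1]{Ro} showed that $R$ satisfies right $\chi_j$ if and only if $\underline{\Ext}^i_B(B/I,M)$ is finite-dimensional for all $i\le j$ and all finitely generated graded $M$. Since $B$ satisfies $\chi$, these groups may be computed on $X$ in large degree; see \cite[Lemma 8.3 and (8.5)]{Si}. Thus $R$ satisfies right $\chi_j$ if and only if, for every coherent sheaf $\sh F$,
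\[\Ext^i_X(\OO_{\sigma^{-n}Z},\sh F\otimes\LL_n)=0\qquad\text{for }i\le j\text{ and }n\gg0.\tag{$*$}\]

\begin{theorem}\label{thm-chi}
A right noetherian $R$ satisfies right $\chi_j$ if and only if $j<\rho_-(Z)$.
\end{theorem}
\begin{proof}
For a subvariety $Y$, put $\sh E^i_n=\shExt^i_X(\OO_{\sigma^{-n}Z},\OO_Y)$. Let $x\in Y\cap\sigma^{-n}Z$ be a closed point, let $M=\OO_{Y,x}$, and let $\mathfrak a$ be the ideal of $\sigma^{-n}Z$ at $x$. By \cite[Lemma 1.2.4 and Theorem 1.2.5]{BH}, the least $i$ with $(\sh E^i_n)_x\neq0$ is the length of a maximal $M$-regular sequence $\mathbf f$ in $\mathfrak a$. For this $i$,
\[(\sh E^i_n)_x\cong\Hom(\OO_{X,x}/\mathfrak a,M/\mathbf fM)\subseteq M/\mathbf fM.\]

Suppose that $j<\rho_-(Z)$. By (F1) and the local-to-global spectral sequence, $(*)$ will follow if for every $Y$ we have $\sh E^i_n=0$ for $i\le j$ and $n\gg0$. Let $Y$ be a counterexample of least dimension, and let $H$ be a hyperplane not containing $Y$. By minimality and (F1), the maps $\sh E^i_n(-1)\to\sh E^i_n$ given by $H$ are surjective for $i\le j$ and $n\gg0$. By (F2), these sheaves have finite support.

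For infinitely many $n$, we may therefore choose $x$ so that the least $i$ with $(\sh E^i_n)_x\neq0$ is at most $j$, and this stalk has finite length. Then $M/\mathbf fM$ has depth $0$, so $\depth M=i\le j$. Thus $D_j(Y)$ meets $\sigma^{-n}Z$ for infinitely many $n\geq 0$. By Lemma~\ref{lem-loci}(2), $\rho_-(Z)\le j$, a contradiction.

Now suppose that $e=\rho_-(Z)\le j$. Let $Y$ be a subvariety of dimension $e$ that meets $\sigma^{-n}Z$ for infinitely many $n\geq0$. A proper hyperplane section of $Y$ misses $\sigma^{-n}Z$ for $n\gg0$, by the definition of $e$. So $Y\cap\sigma^{-n}Z$ is finite for $n\gg0$, and then
\[\Ext^i_X(\OO_{\sigma^{-n}Z},\OO_Y\otimes\LL_n)\cong H^0(X,\sh E^i_n\otimes\LL_n).\]
Whenever the intersection is also nonempty, this is nonzero for some $i\le e$, because regular sequences on $\OO_{Y,x}$ have length at most $e$. Hence $(*)$ fails.
\end{proof}

\section{Cohomological dimension}

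Assume Assumption-Notation~\ref{assnot}, and suppose that $R$ is right noetherian. By \cite[Lemma 3.2]{Ro}, the category $\operatorname{Qgr-}R$ is equivalent to that of quasicoherent sheaves on $X$, with $\pi R$ corresponding to $\sh I$. The right cohomological dimension of $R$ is thus the supremum of the $i$ with $\Ext^i_X(\sh I,-)\neq0$. The left cohomological dimension is $m$; see \cite[\S9]{Si}.

\begin{theorem}\label{thm-cd}
The right cohomological dimension of a right noetherian $R$ is $m$ if $\hd\OO_Z<\infty$, and is infinite otherwise.
\end{theorem}
\begin{proof}
The infinite case is \cite[Lemma 9.5]{Si}. Let $\sh G$ be coherent with $\hd\sh G<\infty$, and let $\sh F$ be quasicoherent. By Lemma~\ref{lem-loci}(1), $\shExt^q_X(\sh G,\sh F)$ is supported on a closed set of dimension at most $m-q$. So $H^p(X,\shExt^q_X(\sh G,\sh F))=0$ for $p+q>m$, and therefore $\Ext^i_X(\sh G,\sh F)=0$ for $i>m$. If $\hd\OO_Z<\infty$, taking $\sh G=\sh I$ gives the upper bound.

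For the lower bound, choose an injection $\OO(-r)\to\sh I$. Its cokernel $\sh G$ has $\hd\sh G<\infty$, so $\Ext^{m+1}_X(\sh G,\sh F)=0$. Hence $\Ext^m_X(\sh I,\sh F)\to H^m(X,\sh F(r))$ is surjective. The target is nonzero for $\sh F=\OO(-s)$ with $s\gg0$.
\end{proof}

\section{General position}

In this section $\chrr\kk=0$, and we prove Theorem~\ref{thm-conj}. We start with the positive results. Bell, Ghioca and Tucker \cite{BGT} proved that for a closed point $x$ and a closed set $Y$, the set $\{n\ge0\mid\sigma^n(x)\in Y\}$ is the union of a finite set and finitely many arithmetic progressions. Their theorem is stated over $\CC$. It holds over $\kk$, since the data are defined over a finitely generated field.

\begin{proposition}\label{prop-gp}
Suppose that $\sigma$ and $Z$ are in general position. Then $\rho_\pm(Z)\ge1$. If $Z_2$ is finite, then $\{\sigma^nZ\}_{n\in\ZZ}$ is critically transverse.
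\end{proposition}
\begin{proof}
Recall that $\hd\OO_Z<\infty$. Let $x$ be a closed point, and let $V$ be the closure of $\{\sigma^n(x)\}_{n\in\ZZ}$, a reduced invariant subscheme. Suppose that a closed set $Y$ contains $\sigma^n(x)$ for infinitely many $n\in\ZZ$. Applying \cite{BGT} to $\sigma$ or $\sigma^{-1}$, we find that $Y$ contains the closure $V'$ of $\{\sigma^{r+qn}(x)\}_{n\ge0}$ for some $r$ and some $q\neq0$. From $\sigma^qV'\subseteq V'$ we get $\sigma^qV'=V'$, so $V$ is a finite union of translates of $V'$. Thus $Y$ contains a component of $V$ of dimension $\dim V$.

The scheme $Z$ contains no component of $V$: apply Lemma~\ref{lem-AB} with $i=1$ at the generic point of such a component. Hence $\rho_\pm(Z)\ge1$.

Now suppose that $Z_2$ is finite, and let $i\ge2$. If a subvariety $Y$ meets $\sigma^nZ_i$ for infinitely many $n\in\ZZ$, then it contains $\sigma^n(x)$ for infinitely many $n$, for some $x\in Z_i$. With $V$ as above, $\dim Y\ge\dim V$, and $\dim V\geq i$ by Lemma~\ref{lem-AB}. So $\rho_\pm(Z_i)\ge i$, and Theorem~\ref{thm-CT} applies.
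\end{proof}

By Lemma~\ref{lem-loci}(1), this covers every closed subscheme in general position on a curve or surface, singular or not. It also shows that, in characteristic $0$, a left noetherian geometric idealizer is noetherian.

For the counterexamples, fix an elliptic curve $E$ over $\kk$. The group $E(\kk)$ has infinite rank \cite{FJ}, so it contains arbitrarily many points that are linearly independent over $\End(E)$. We use the following criterion \cite[Theorem 0.2]{RRZ}. Let $\alpha$ be a group automorphism of an abelian variety $X$. Then $v\mapsto\alpha(v)+v_0$ is wild if and only if $\alpha-1$ is nilpotent and $v_0$ generates a dense subgroup of $X/(\alpha-1)X$.

In our examples $\alpha-1$ is nilpotent, so $\sigma$ acts unipotently on divisors modulo numerical equivalence. By \cite[Theorem 1.2]{Ke}, every ample invertible sheaf is then $\sigma$-ample.

The first example uses an involution that conjugates $\sigma$ to its inverse. Such involutions are known to produce unlikely intersections in the dynamical Manin--Mumford problem \cite{DF}.

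\begin{example}\label{eg-three}
Let $a=2a'$, where $a'\in E$ has infinite order. On $X=E^3$, define
\[\sigma(x,y,t)=(x+a,\ y+x,\ t),\qquad\iota(x,y,t)=(a-x,\ y,\ t).\]
Let $Z\subset X$ be any integral curve on which $x$ and $t$ are both nonconstant; for instance, $Z=\{(s,0,s)\mid s\in E\}$.

We check that $\sigma$ and $Z$ are in general position. By the criterion above, $\sigma$ is wild on each fiber of $t$. So if $Y\neq X$ is an invariant closed subscheme, $Y_{\rm red}$ is a finite union of fibers. Filter $\OO_Y$ by the powers of the ideal of $Y_{\rm red}$. Each factor is a coherent sheaf on $Y_{\rm red}$ that is isomorphic to its pullback by $\sigma$. On each fiber, the locus where it is not locally free is closed, proper and invariant, and hence empty. The fibers are Cartier divisors not containing $Z$, so they are homologically transverse to $Z$. It follows that $Y$ is too.

On the other hand, for all $n\in\ZZ$ we have
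\[\sigma^n(x,y,t)=\Bigl(x+na,\ y+nx+\tbinom n2a,\ t\Bigr).\]
Since $x\colon Z\to E$ is surjective, there is $z\in Z$ with $x(z)=(1-n)a'$. At this point $x+na=a-x$ and $nx+\binom n2a=0$. That is, $\sigma^n(z)=\iota(z)$. So the curve $\iota Z$ meets every $\sigma^nZ$, and $\rho_\pm(Z)\le1<2=\codim Z$.
\end{example}

The example applies to every integral complete intersection of two ample divisors on $E^3$. Thus the conjecture cannot be rescued by choosing $Z$ very general. The next example shows that it cannot be rescued by excluding invariant subvarieties.

\begin{example}\label{eg-wild}
Let $a,b\in E$ be independent over $\End(E)$, and choose $c$ with $3c=a$. The automorphism
\[\tau(x,y,z,u)=(x+a,\ y+x,\ z+y,\ u+b)\]
of $E^4$ is wild. For all $n\in\ZZ$,
\[\tau^n(x,y,z,u)=\Bigl(x+na,\ y+nx+\tbinom n2a,\ z+ny+\tbinom n2x+\tbinom n3a,\ u+nb\Bigr).\]
Consider the smooth curve and the smooth surface
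\[C=\{(2a+2b,\,s,\,0,\,2s)\mid s\in E\},\qquad W=\{z=0,\ y+u=2a+3b\}.\]
Given $n$, take the point of $C$ with
\[s=-(n-1)(a+b)-\tbinom{n-1}2c.\]
Since $3\binom n3=n\binom{n-1}2$, its image under $\tau^n$ has
\[z=n\Bigl(s+(n-1)(a+b)+\tbinom{n-1}2c\Bigr)=0.\]
The image also has
\begin{align*}
y+u&=3s+2n(a+b)+\tbinom n2a+nb\\
&=(3-n)(a+b)+(n-1)a+nb=2a+3b.
\end{align*}
Hence $\tau^nC$ meets $W$ for every $n\in\ZZ$, although $\dim C+\dim W<4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-conj}]
(1) If $d=m$, then $Z$ is finite. If $d=1$, then $Z$ is Cartier by \cite[Lemma 7.7]{Si}, so $Z_2=\emptyset$. In both cases Proposition~\ref{prop-gp} applies.

(2) We first construct $\sigma$ and $Z$ in general position with $\rho_\pm(Z)\le d-1$. For $m=3$, use Example~\ref{eg-three}. For $m\ge4$, let $X=E^4\times E^{m-4}$. Let $\sigma$ be the product of $\tau$ with translation by $(b_1,\dots,b_{m-4})$, where $a,b,b_1,\dots,b_{m-4}$ are independent over $\End(E)$. Then $\sigma$ is wild, so general position is automatic. If $d\le m-2$, put
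\[Z=W\times\{0\}^{d-2}\times E^{m-d-2},\qquad Y=C\times E^{d-2}\times\{0\}^{m-d-2}.\]
If $d=m-1$, put $Z=C\times\{0\}^{m-4}$ and $Y=W\times E^{m-4}$. In each case $\codim Z=d$ and $\dim Y=d-1$. By Example~\ref{eg-wild}, $Y$ meets $\sigma^nZ$ for all $n\in\ZZ$.

By Corollary~\ref{cor-CT}, neither half of the orbit of $Z$ is critically transverse. By Proposition~\ref{prop-gp}, $\rho_-(Z)\ge1$. So Assumption-Notation~\ref{assnot} holds for any ample $\LL$, and $R$ is right noetherian. By Theorems~\ref{thm-left} and~\ref{thm-chi}, $R$ is not left noetherian and fails right $\chi_{d-1}$.
\end{proof}

\section{Arithmetic progressions}

In this section $\kk=\CC$, and we prove Theorem~\ref{thm-BSS}. The construction is suggested by Ribet sections over elliptic curves with complex multiplication, which Bertrand used to disprove a relative form of the Manin--Mumford conjecture \cite{Ber,BE}. We give a direct calculation.

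\begin{proof}[Proof of Theorem~\ref{thm-BSS}]
Let $E=\CC/\ZZ[i]$ and $\Lambda=\ZZ[i]^2\subset\CC^2$. The Hermitian form
\[H\bigl((x,y),(x',y')\bigr)=2i\bigl(x\overline{y'}-y\overline{x'}\bigr)\]
satisfies $\operatorname{Im}H(\Lambda,\Lambda)\subseteq2\ZZ$. So the functions
\[e_\lambda(v)=\exp\bigl(\pi H(v,\lambda)+\tfrac\pi2H(\lambda,\lambda)\bigr)\qquad(\lambda\in\Lambda,\ v\in\CC^2)\]
satisfy $e_{\lambda+\mu}(v)=e_\lambda(v+\mu)e_\mu(v)$. Thus $\Lambda$ acts on $\CC^2\times\PP^1$ by
\[\lambda\cdot(v,w)=(v+\lambda,\ e_\lambda(v)w).\]
The quotient $X$ is the projective completion of a line bundle on $E^2$, so it is a smooth projective threefold. The shear $(x,y)\mapsto(x,y+x)$ preserves $\Lambda$ and $H$. Therefore $(x,y,w)\mapsto(x,y+x,w)$ induces an automorphism $\sigma$ of $X$, which is algebraic by GAGA.

The form $H$ vanishes on $\CC\times0$. So for $\zeta\in\CC^*$, the image $C_\zeta\subset X$ of $\{(x,0,\zeta)\mid x\in\CC\}$ is a section over $E\times0$, and in particular a smooth curve. Put $C=C_1$ and $C'=C_\zeta$, where $\zeta=\exp(-2\pi i/3)$.

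Let $n\ge1$. The curve $\sigma^nC$ is the image of $\{(x,nx,1)\mid x\in\CC\}$. It meets $C'$ if and only if there are $x,x'\in\CC$ and $\lambda=(\alpha,\beta)\in\Lambda$ with
\[(x,\,nx,\,1)=\bigl(x'+\alpha,\ \beta,\ e_\lambda(x',0)\zeta\bigr).\]
The first two coordinates say that $x=\beta/n$ and $x'=\beta/n-\alpha$. Then
\begin{align*}
e_\lambda(x',0)&=\exp\bigl(2\pi i(\beta/n-\alpha)\overline\beta+\pi i(\alpha\overline\beta-\beta\overline\alpha)\bigr)\\
&=\exp\bigl(2\pi i|\beta|^2/n-2\pi i\operatorname{Re}(\alpha\overline\beta)\bigr)=\exp\bigl(2\pi i|\beta|^2/n\bigr).
\end{align*}
So (2) holds if and only if $3|\beta|^2/n\in1+3\ZZ$ for some $\beta\in\ZZ[i]$.

Since $3$ is inert in $\ZZ[i]$, its exponent in a nonzero norm $|\beta|^2$ is even. Thus (2) implies (3). Conversely, let $n=3^{2e+1}n'$ with $3\nmid n'$. Choose $\gamma\in\{1,1+i\}$ with $|\gamma|^2\equiv n'\pmod 3$, and put $\beta=3^en'\gamma$. Then $3|\beta|^2/n=n'|\gamma|^2\equiv1\pmod3$. Thus (3) implies (2).

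The sheaf in (1) is $\shTor^X_1(\OO_{\sigma^{-n}C'},\OO_C)$, which vanishes if the two curves are disjoint. At a common point $p$, its stalk is the first Koszul homology on $\OO_{C,p}$ of two local equations for $\sigma^{-n}C'$. This is nonzero, since $\OO_{C,p}$ has no regular sequence of length $2$. So (1) and (2) are equivalent.

Finally, for any $q\ge1$ and $e\geq0$, exactly one of $3^eq$ and $3^{e+1}q$ satisfies (3). Hence $q$ is not an eventual period.
\end{proof}

By \cite[Theorem 1.3]{BSS}, there is no such example on a smooth surface.

\section{Conclusion}

We now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The equivalence in (1) restates Theorem~\ref{thm-Sierra}(1), and the rest of (1) is Proposition~\ref{prop-univ}. Part (2) is Theorems~\ref{thm-left} and~\ref{thm-CT}. Part (3) is Theorem~\ref{thm-chi}, together with Lemma~\ref{lem-rho} and Corollary~\ref{cor-CT} for $\sigma^{-1}$. The first assertion of (4) is Theorem~\ref{thm-cd}. If $R$ is noetherian, then $\hd\OO_Z<\infty$ by (2) and Hochster's lemma, which gives the second. Part (5) is Corollary~\ref{cor-tensor}.
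\end{proof}

Two questions remain. We do not know whether $\rho_+(Z)=\rho_-(Z)$ always holds in characteristic $0$. If it does, then in that characteristic every noetherian $R$ as above satisfies right $\chi_{d-1}$. We also do not settle the question of Stafford and Van den Bergh \cite[p.~194]{SV} on whether every noetherian connected graded algebra has finite cohomological dimension.

\end{document}
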